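\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title[Strong monodromy for complete intersections]{The strong monodromy conjecture for semi-quasihomogeneous complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong monodromy conjecture for the ideal generated by a nondegenerate semi-quasihomogeneous collection of polynomials, in any codimension and with arbitrary degrees: every pole of the motivic zeta function is a root of the Bernstein-Sato polynomial, of multiplicity at least the order of the pole. This covers the cone over a general complete intersection in projective space, and it extends the theorem of Blanco-Budur-van der Veer for hypersurfaces. The same method proves the conjecture for the monomial curve of a plane branch, strengthening a theorem of Mart\'in-Morales-Veys-Vos.
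\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the course of his work on $p$-adic integrals, Igusa observed that the poles of the local zeta function of a polynomial appear to be governed by the roots of its Bernstein-Sato polynomial \cite{Igusa}. This expectation, later transferred by Denef-Loeser to the motivic zeta function \cite{DL}, is known as the strong monodromy conjecture. It implies the ordinary monodromy conjecture, which asks only that the poles exponentiate to eigenvalues of monodromy. The strong form has been proved for plane curves \cite{Loeser1}, for Newton nondegenerate polynomials satisfying a nonresonance condition \cite{Loeser2}, and for semi-quasihomogeneous hypersurfaces \cite{BBV}, among other cases.

Budur-Musta\c{t}\u{a}-Saito \cite{BMS} defined a Bernstein-Sato polynomial for an arbitrary ideal, so the conjecture makes sense in every codimension. Much less is known there. The strong form holds for monomial ideals \cite{HMY} and for the ideals of maximal minors and sub-maximal Pfaffians \cite{LRWW}, all of which are invariant under a group with a dense orbit. The ordinary form holds for ideals in two variables \cite{VPV} and for the monomial curves associated to plane branches \cite{MMVV}.

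We prove here that the theorem of \cite{BBV} extends to complete intersections. The new feature in higher codimension is that the equations can have different degrees, and each degree contributes its own candidate pole. For homogeneous equations defining a normal crossing divisor in projective space, these numbers occur in the work of Chen-Dirks-Musta\c{t}\u{a} \cite{CDM}, who show that the smallest one is the minimal exponent. By a theorem of Dirks \cite{Dirks}, that number yields a root of the Bernstein-Sato polynomial. We show that all of them do.

Several of the ingredients are due to other authors. The use of period integrals to detect roots goes back to Malgrange \cite{Malgrange}, and it was first applied to the conjecture by Loeser \cite{Loeser1}. Functional equations for a function on a complete intersection were studied by Torrelli \cite{Torrelli}. The nonvanishing of the periods that we need is part of the theory developed by Greuel \cite{Greuel} and Greuel-Hamm \cite{GH}. Our computation of the poles uses a decomposition into weighted shells, as in the treatment of hypersurfaces by Z\'u\~niga-Galindo \cite{ZG}. To control multiplicities, we replace the equations $f_1, \ldots, f_r$ by the single function $p_1f_1 + \cdots + p_rf_r$ and apply a theorem of Musta\c{t}\u{a} \cite{Mustata}.

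\subsection{Main result}

Assign positive integer weights $w_1, \ldots, w_n$ to the variables $x_1, \ldots, x_n$, and put $|w| = w_1 + \cdots + w_n$. Let $f_1, \ldots, f_r \in \C[x_1, \ldots, x_n]$ be nonzero polynomials. We write $W_i$ for the quasihomogeneous part of $f_i$ of lowest degree and $d_i$ for its degree.

\begin{definition}
\label{nondegenerate}
The polynomials $f_1, \ldots, f_r$ form a {\it nondegenerate semi-quasihomogeneous collection} if
\begin{enumerate}
\item no $W_i$ has a constant or linear term;
\item for every $e$, the polynomials $W_i$ with $d_i \leq e$ have linearly independent differentials at each of their common zeros other than the origin.
\end{enumerate}
\end{definition}

For $r=1$, this is the usual notion of a semi-quasihomogeneous singularity. When all of the degrees are equal and $r \leq n$, condition (2) says only that the $W_i$ define an isolated complete intersection singularity. By Bertini's theorem, any number of general homogeneous polynomials of any degrees $d_i \geq 2$ form a nondegenerate collection. In each case, the terms of higher degree are arbitrary.

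\begin{theorem}
\label{main}
Let $I$ be the ideal generated by a nondegenerate semi-quasihomogeneous collection. Then $I$ satisfies the strong monodromy conjecture at the origin. That is, every pole of its motivic zeta function is a root of its Bernstein-Sato polynomial, and the order of the pole is at most the multiplicity of the root.
\end{theorem}

The precise meaning of this statement is given in Definition \ref{conjecture}. The candidate poles turn out to be $-r$ and the numbers
\begin{equation}
\label{candidates}
-\frac{1}{e}\Big( |w| + \sum_{d_i < e} (e - d_i) \Big),
\end{equation}
where $e$ runs over the degrees $d_i$. The proof that (\ref{candidates}) is a root uses the fact that the functional equation of \cite{BMS} has a separate exponent for each generator. We give the exponent $-1$ to the generators of degree less than $e$ and the exponent $0$ to those of degree greater than $e$, and we integrate over a cycle that shrinks to the origin. On one side of the equation, each term then vanishes identically, has no residue, or tends to zero. The other side tends to a nonzero period times the value of the Bernstein-Sato polynomial at (\ref{candidates}).

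This argument (Proposition \ref{criterion}) does not require nondegeneracy. It also applies to the monomial curve attached by Teissier \cite{Teissier} to a plane branch, a quasihomogeneous complete intersection whose equations violate condition (2) as soon as there are two of them. The poles for these curves were determined in \cite{MVV}, and we obtain the following strengthening of \cite{MMVV}.

\begin{theorem}
\label{curves}
The ideal of the monomial curve associated to the semigroup of any singular plane branch satisfies the strong monodromy conjecture at the origin.
\end{theorem}

Both theorems yield cases of the original conjecture, for hypersurfaces with non-isolated singularities.

\begin{corollary}
\label{potential}
If $f_1, \ldots, f_r$ generate an ideal as in Theorem \ref{main} or Theorem \ref{curves}, then the polynomial $p_1f_1(x) + \cdots + p_rf_r(x)$ satisfies the strong monodromy conjecture at the origin.
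\end{corollary}

We do not prove the conjecture for every quasihomogeneous isolated complete intersection singularity. If the equations of low degree have singularities away from the origin, these can produce additional poles; see Remark \ref{necessary}.

\subsection{Organization of the paper}

Section \ref{background} fixes notation and recalls the two invariants that the conjecture compares. In Section \ref{poles}, we find the candidate poles of a nondegenerate collection and determine which of them can be double. Section \ref{roots} contains the criterion for a rational number to be a root, and uses it to produce a root for each candidate pole. The theorems are proved in Section \ref{proofs}. A lemma on contact loci is proved in the Appendix.

\section{Zeta functions and Bernstein-Sato polynomials}
\label{background}

Throughout, $\m \subset \C[x_1, \ldots, x_n]$ is the ideal of the origin, and $I \subset \m$ is generated by nonzero polynomials $f_1, \ldots, f_r$. We write $dx = dx_1 \wedge \cdots \wedge dx_n$, and $\tau^w x = (\tau^{w_1}x_1, \ldots, \tau^{w_n}x_n)$ for the action defined by the weights.

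\subsection{The motivic zeta function}

Let $\M$ be the Grothendieck ring of complex varieties, localized at the class $\LL$ of the affine line. An {\it arc} is an element of $\kappa[[t]]^n$, where $\kappa$ is a field containing $\C$. A {\it cylinder of level $M$} is the set $B$ of arcs whose reduction modulo $t^M$ lies in a given constructible set $B_M \subset \mathbb{A}^{nM}$. Its volume is
\[\vol(B) = [B_M]\,\LL^{-nM} \in \M,\]
and its codimension is that of $B_M$. We refer to \cite{CNS} for these notions.

For $m \geq 1$, let $\mathcal{X}_m$ be the cylinder of arcs $x$ with $x(0) = 0$ and $\ord f_i(x) \geq m$ for all $i$, and set $v_m = \vol(\mathcal{X}_m)$. The {\it motivic zeta function} of $I$ at the origin is
\[Z_I(T) = \sum_{m \geq 1} (v_m - v_{m+1})T^m.\]
It will be more convenient to compute the series $P_I(T) = \sum_{m \geq 1} v_m T^m$, which determines the zeta function by
\begin{equation}
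\label{ZP}
Z_I(T) = (1 - T^{-1})P_I(T) + v_1.
\end{equation}
The same cylinders compute the log canonical threshold at the origin \cite{Mustata2} \cite{ELM}:
\begin{equation}
\label{jets}
\lct_0(I) = \liminf_{m \rightarrow \infty} \frac{\operatorname{codim} \mathcal{X}_m}{m}.
\end{equation}

\subsection{The Bernstein-Sato polynomial}

Let $U \subset \C^n$ be an affine open set, and abbreviate $f^{\mathbf{s}} = f_1^{s_1} \cdots f_r^{s_r}$. The {\it Bernstein-Sato polynomial} of $I$ on $U$ is the monic polynomial $b$ of least degree for which there is an identity
\begin{equation}
\label{functional}
b(s_1 + \cdots + s_r)\, f^{\mathbf{s}} = \sum_{\substack{\mathbf{c} \in \Z^r \\ c_1 + \cdots + c_r = 1}} \; \prod_{i \,:\, c_i < 0} \binom{s_i}{-c_i} \; P_{\mathbf{c}}\, f^{\mathbf{s} + \mathbf{c}}.
\end{equation}
Here the sum is finite, and each $P_{\mathbf{c}}$ is an algebraic differential operator on $U$ depending polynomially on $s_1, \ldots, s_r$. The polynomial $b$ is the same for all sufficiently small neighborhoods $U$ of the origin, and we denote this common value by $b_I(s)$.

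We will use three facts from \cite{BMS} and one from \cite{Mustata}.
\begin{enumerate}[(B1)]
\item The polynomial $b_I$ does not depend on the choice of generators of $I$.
\item Near a common zero of the $f_i$ at which their differentials are independent, the Bernstein-Sato polynomial is $s + r$. Hence, if there are such points arbitrarily close to the origin, then $b_I(-r) = 0$.
\item The roots of $b_I$ are rational, and the largest is $-\lct_0(I)$.
\item The usual Bernstein-Sato polynomial of the function
\[F(x,p) = p_1f_1(x) + \cdots + p_rf_r(x)\]
on $U \times \C^r$ is $s+1$ times the Bernstein-Sato polynomial of $I$ on $U$.
\end{enumerate}

\subsection{Statement of the conjecture}

One regards $T$ as $\LL^{-s}$, so that a factor $1 - \LL^{-\nu}T^N$ in a denominator corresponds to a pole at $s = -\nu/N$. Since $\M$ is not a domain, it is best to state the conjecture in terms of denominators.

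\begin{definition}
\label{conjecture}
The ideal $I$ satisfies the {\it strong monodromy conjecture} at the origin if $Z_I(T)$ is a finite sum of terms
\[\frac{Q(T)}{\prod_a (1 - \LL^{-\nu_a}T^{N_a})}, \qquad Q(T) \in \M[T,T^{-1}],\]
in each of which the $\nu_a$ and $N_a$ are positive integers and $\prod_a (s + \nu_a/N_a)$ divides $b_I(s)$.
\end{definition}

\subsection{Nondegenerate collections}
\label{notation}

Suppose now that $f_1, \ldots, f_r$ is a nondegenerate semi-quasihomogeneous collection, ordered so that $d_1 \leq \cdots \leq d_r$. Let $e_1 < \cdots < e_{\ell}$ be the distinct degrees. For $1 \leq k \leq \ell$, define
\[r_k = \#\{i \; | \; d_i \leq e_k\}, \qquad V_k = \{W_1 = \cdots = W_{r_k} = 0\} \subset \C^n,\]
\[\nu_k = |w| + \sum_{i \leq r_k} (e_k - d_i), \qquad \alpha_k = \frac{\nu_k}{e_k}.\]
We also set $r_0 = 0$ and $V_0 = \C^n$. Note that
\begin{equation}
\label{recursion}
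\nu_{k+1} = \nu_k + r_k(e_{k+1} - e_k).
\end{equation}

\begin{lemma}
\label{isolated}
In the local ring of $\C^n$ at the origin, the ideal generated by the $f_i$ and the $r \times r$ minors of their Jacobian matrix contains a power of $\m$. If $V_{\ell} = \{0\}$, then so does $I$. If $V_{\ell} \neq \{0\}$, then $b_I(-r) = 0$.
\begin{proof}
Each $W_i$, and each nonzero $r \times r$ minor of the Jacobian matrix of the $W_i$, is the lowest-degree part of the corresponding generator. By nondegeneracy, these lowest-degree parts have no common zero other than the origin. An ideal of the local ring has finite colength whenever its ideal of lowest-degree parts does, and this proves the first assertion. The second follows in the same way.

If $V_{\ell} \neq \{0\}$, then $V_{\ell}$ has positive dimension $n - r$. The zero locus of $I$ therefore has positive dimension at the origin. By the first assertion, the $df_i$ are independent at its nearby nonzero points, so (B2) applies.
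\end{proof}
\end{lemma}

\section{Poles of the zeta function}
\label{poles}

In this section, $f_1, \ldots, f_r$ is a nondegenerate semi-quasihomogeneous collection, and the notation is that of Section \ref{notation}.

\subsection{Contact loci away from the singularities}

We need the following version of Hensel's lemma, in which the equations may vanish to different orders and may be perturbed. The proof is given in the Appendix.

\begin{lemma}
\label{hensel}
Let $G_1, \ldots, G_j \in \C[t][y_1, \ldots, y_n]$, let $B$ be a cylinder, and let $c \geq 0$. Suppose that along each arc in $B$, either some $G_i$ or some $j \times j$ minor of $(\partial G_i/\partial y_l)$ has order at most $c$. Then there exist $a \in \M$ and an integer $C$ such that
\[\vol\{y \in B \; | \; \ord G_i'(y) \geq m_i \text{ for all } i\} = a\,\LL^{-m_1 - \cdots - m_j}\]
for all $m_1, \ldots, m_j \geq C$ and all $G_i' \in \C[t][y_1, \ldots, y_n]$ with $G_i' \equiv G_i \bmod t^C$. If along each arc in $B$ some $G_i$ has order at most $c$, then $a = 0$.
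\end{lemma}

For $j=0$, the conclusion holds trivially with $a = \vol(B)$.

\subsection{The denominators}

\begin{proposition}
\label{denominators}
Each of $P_I(T)$ and $Z_I(T)$ is a finite sum of fractions with numerators in $\M[T,T^{-1}]$ and denominators of the following forms:
\begin{enumerate}[(a)]
\item $1 - \LL^{-\nu_k}T^{e_k}$, where $V_{k-1} \neq \{0\}$;
\item $(1 - \LL^{-\nu_k}T^{e_k})(1 - \LL^{-\nu_{k+1}}T^{e_{k+1}})$, where $k < \ell$ and $V_k \neq \{0\}$;
\item $(1 - \LL^{-\nu_{\ell}}T^{e_{\ell}})(1 - \LL^{-r}T)$, provided that $V_{\ell} \neq \{0\}$.
\end{enumerate}
\begin{proof}
By (\ref{ZP}), it suffices to treat $P_I(T)$. Let $S$ be the cylinder of arcs $y$ such that $\ord y_l < w_l$ for some $l$. Every nonzero arc is uniquely of the form $t^{qw}y$ with $q \geq 0$ and $y \in S$. Put
\[v_{q,m} = \vol(\mathcal{X}_m \cap t^{qw}S).\]
If $qe_1 \geq m$, then $t^{qw}y \in \mathcal{X}_m$ for every arc $y$. It follows that
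\begin{equation}
\label{shells}
P_I(T) = \sum_{m \geq 1} \LL^{-\lceil m/e_1 \rceil |w|}\, T^m + \sum_{q \geq 0}\; \sum_{m > qe_1} v_{q,m}T^m.
\end{equation}
Since $\nu_1 = |w|$, the first sum has denominator (a) with $k=1$.

Consider next a fixed value of $q$. The order of $\m$ is bounded on $t^{qw}S$. By Lemma \ref{isolated}, we can therefore apply Lemma \ref{hensel} to $f_1, \ldots, f_r$ and the cylinder of arcs in $t^{qw}S$ centered at the origin. This gives $v_{q,m} = a\LL^{-rm}$ for all large $m$, with $a = 0$ if $V_{\ell} = \{0\}$. Thus, any finite set of values of $q$ contributes terms of the required form, and we may restrict the second sum in (\ref{shells}) to large $q$.

For $q \geq 1$, write $f_i(t^{qw}y) = t^{qd_i}G_{i,q}(y)$. Then $G_{i,q} \equiv W_i \bmod t^q$, and
\begin{equation}
\label{rescaled}
v_{q,m} = \LL^{-q|w|} \vol\{y \in S \; | \; \ord G_{i,q}(y) \geq m - qd_i \text{ for all } i\}.
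\end{equation}
By nondegeneracy, the ideal generated by $W_1, \ldots, W_{r_k}$ and the $r_k \times r_k$ minors of their Jacobian matrix contains a power of $\m$. Hence Lemma \ref{hensel} applies to these polynomials on any cylinder contained in $S$. We use it twice.

First, apply it to $W_1, \ldots, W_{r_k}$ and $S$, for each $k$. This produces classes $a_k$ and a constant $C \geq 1$ that works for all $k$. Second, for each $k$ and each $0 < u < C$, apply it to $W_1, \ldots, W_{r_{k-1}}$ and the cylinder
\[S_{k,u} = \{y \in S \; | \; \ord W_i(y) \geq u \text{ whenever } d_i = e_k\}.\]
This produces classes $a_{k,u}$ and a common constant $C' \geq C$. We have $a_k = 0$ if $V_k = \{0\}$, and $a_{k,u} = 0$ if $V_{k-1} = \{0\}$.

Now let $q \geq C'$ and $m > qe_1$. With the convention $e_{\ell+1} = \infty$, there is a unique expression
\[m = qe_k + u, \qquad 0 < u \leq q(e_{k+1} - e_k).\]
The conditions in (\ref{rescaled}) with $d_i > e_k$ are vacuous, and those with $d_i < e_k$ have $m - qd_i \geq C'$. If $u \geq C$, the volume in (\ref{rescaled}) is given by the first application of the lemma. If $u < C$, then $u < q$, so the conditions with $d_i = e_k$ say precisely that $y \in S_{k,u}$, and the volume is given by the second application. In both cases,
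\[v_{q,m}T^m = c_{k,u}\, X_k^q\, Y_k^u, \qquad \text{where } X_k = \LL^{-\nu_k}T^{e_k} \text{ and } Y_k = \LL^{-r_k}T.\]
Here $c_{k,u} = a_k$ for $u \geq C$, while $c_{k,u} = a_{k,u}\LL^{u(r_k - r_{k-1})}$ for $u < C$.

The terms with $q \geq C'$ and a given $k$ therefore add up to
\[\frac{X_k^{C'}}{1 - X_k} \sum_{0 < u < C} (c_{k,u} - a_k)Y_k^u \; + \; a_k \sum_{q \geq C'} \; \sum_{0 < u \leq q(e_{k+1} - e_k)} X_k^qY_k^u.\]
The first summand is zero or has denominator (a). The second is zero unless $V_k \neq \{0\}$, and for $k = \ell$ it has denominator (c). For $k < \ell$, put $\Delta = e_{k+1} - e_k$. Then $X_kY_k^{\Delta} = X_{k+1}$ by (\ref{recursion}), and the double sum differs by a polynomial from
\[\sum_{q \geq 0} \; \sum_{0 < u \leq q\Delta} X_k^qY_k^u = \frac{X_k(Y_k + \cdots + Y_k^{\Delta})}{(1 - X_k)(1 - X_{k+1})},\]
which has denominator (b).
\end{proof}
\end{proposition}

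\begin{corollary}
\label{threshold}
We have $\lct_0(I) \geq \min\{\alpha_1, \ldots, \alpha_{\ell}, r\}$.
\begin{proof}
Let $\alpha$ be the minimum. Expanding the fractions in Proposition \ref{denominators} shows that the virtual Poincar\'e polynomial of $v_m$ has degree at most $-2\alpha m + O(1)$. This degree equals $-2\operatorname{codim} \mathcal{X}_m$, so the claim follows from (\ref{jets}).
\end{proof}
\end{corollary}

\begin{remark}
\label{necessary}
It is not enough in Proposition \ref{denominators} that the $W_i$ together define an isolated singularity. For example, $x^3 + y^3$ and $x^4 + z^4$ define the cone over twelve distinct points of $\mathbb{P}^2$, and $\alpha_1 = \alpha_2 = 1$. On the other hand, the weights $(4,4,3)$ show that the log canonical threshold is at most $\frac{11}{12}$.
\end{remark}

\section{Roots of the Bernstein-Sato polynomial}
\label{roots}

\subsection{A criterion in terms of periods}

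In this subsection, the weights are arbitrary positive integers, and we make no assumption on the lowest-degree parts $W_i$ of the generators.

Fix a positive number $d$ and a partition $\{1, \ldots, r\} = A \sqcup B \sqcup C$ such that
\[d_i \leq d \;\text{ for } i \in A, \qquad d_i = d \;\text{ for } i \in B, \qquad d_i \geq d \;\text{ for } i \in C.\]
Fix also rational numbers $\sigma_i$, for $i \in B$, satisfying
\begin{equation}
\label{balance}
\sum_{i \in A} d_i + d\sum_{i \in B} \sigma_i = |w|.
\end{equation}
Let $\widetilde{U}$ be the finite covering of $\{x \; | \; W_i(x) \neq 0 \text{ for } i \in B\}$ obtained by adjoining a branch of each $W_i^{\sigma_i}$. Let $\widetilde{V} \subset \widetilde{U}$ be the submanifold on which the $W_i$ with $i \in A$ vanish and have independent differentials. It carries the holomorphic form of top degree
\begin{equation}
\label{residue}
\theta = \prod_{i \in B} W_i^{-\sigma_i} \; \frac{dx}{\bigwedge_{i \in A} dW_i}.
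\end{equation}

\begin{proposition}
\label{criterion}
If $\int_{\gamma} \theta \neq 0$ for some compact cycle $\gamma$ in $\widetilde{V}$, then
\[b_I\Big(-|A| - \sum_{i \in B} \sigma_i\Big) = 0.\]
\begin{proof}
Set $s_i = -1$ for $i \in A$, $s_i = -\sigma_i$ for $i \in B$, and $s_i = 0$ for $i \in C$. Equation (\ref{balance}) then reads
\begin{equation}
\label{degreezero}
|w| + \sum_i s_id_i = 0.
\end{equation}

We begin by constructing a tube around $\gamma$. The map $(W_i)_{i \in A}$ is a submersion along $\widetilde{V}$. Hence there are a neighborhood $N \subset \widetilde{V}$ of the support of $\gamma$, a closed disc $D \subset \C$ centered at zero, and a smooth map $\Phi: N \times D^A \rightarrow \widetilde{U}$ with $\Phi(v,0) = v$ and $W_i(\Phi(v,z)) = z_i$ for $i \in A$. Let
\[\Gamma = \Phi\big(\gamma \times (\partial D)^A\big).\]
This is a compact $n$-cycle, and Leray's residue formula gives
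\begin{equation}
\label{leray}
\int_{\Gamma} W^{\mathbf{s}}\, dx = \pm (2\pi\sqrt{-1})^{|A|} \int_{\gamma} \theta \neq 0.
\end{equation}
For each $i \in A$, filling in the $i$th circle exhibits $\Gamma$ as the boundary of a compact chain $\Gamma_i$ in $\widetilde{U}$, on which the $W_l$ with $l \in A \setminus \{i\}$ do not vanish.

For small real $\tau > 0$, put $f_{i,\tau}(x) = \tau^{-d_i}f_i(\tau^wx)$. As $\tau \rightarrow 0$, this converges to $W_i$ uniformly on compact sets. Near a compact subset of $\widetilde{U}$ on which $W_i$ has no zeros, we can thus define
\[f_{i,\tau}^{s_i} = W_i^{s_i}\,(f_{i,\tau}/W_i)^{s_i}\]
for small $\tau$, using the principal branch in the second factor. This determines a branch of $f^{\mathbf{s}}$ near the cycle $\tau^w\Gamma$. For small $\tau$, that cycle lies over a neighborhood of the origin on which (\ref{functional}) holds with $b = b_I$.

Specialize (\ref{functional}) to our values of the $s_i$. Since $\binom{0}{k} = 0$ for $k > 0$, every term with $c_i < 0$ for some $i \in C$ disappears. The remaining terms are holomorphic near $\tau^w\Gamma$. Multiply them by $dx$ and integrate over this cycle. Integration by parts replaces each operator $P_{\mathbf{c}}$ by multiplication by the function $g_{\mathbf{c}} = P_{\mathbf{c}}^*(1)$, where $P_{\mathbf{c}}^*$ is the formal adjoint; this function is regular at the origin. After the change of variables $x \mapsto \tau^wx$, equation (\ref{degreezero}) gives
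\begin{equation}
\label{integrated}
b_I(s_1 + \cdots + s_r) \int_{\Gamma} f_{\tau}^{\mathbf{s}}\, dx = \sum_{\mathbf{c}} \tau^{\sum c_id_i} \int_{\Gamma} g_{\mathbf{c}}(\tau^wx)\, f_{\tau}^{\mathbf{s} + \mathbf{c}}\, dx.
\end{equation}
The binomial coefficients have been absorbed into $g_{\mathbf{c}}$, and each $\mathbf{c}$ in the sum has $\sum c_i = 1$ and $c_i \geq 0$ for $i \in C$.

There are two kinds of terms on the right-hand side. If $c_i \geq 1$ for some $i \in A$, then $s_i + c_i$ is a nonnegative integer. For small $\tau$, the integrand is then a holomorphic $n$-form near $\Gamma_i$, and the integral vanishes by Stokes' theorem. Otherwise, $c_i \leq 0$ for all $i \in A$. In this case $c_i(d_i - d) \geq 0$ for every $i$, so
\[\sum_i c_id_i = d + \sum_i c_i(d_i - d) \geq d > 0.\]
Since the integral remains bounded, such a term tends to zero with $\tau$.

Letting $\tau \rightarrow 0$ in (\ref{integrated}) and using (\ref{leray}), we obtain $b_I(s_1 + \cdots + s_r) = 0$.
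\end{proof}
\end{proposition}

\subsection{The volume form on the Milnor fiber}

The periods required by Proposition \ref{criterion} are supplied by the next lemma. It can be extracted from \cite{Greuel} and \cite{GH}, but we include a proof. The only input from the theory of complete intersections is the following: if $X$ is a complete intersection of dimension $\rho$ with an isolated singularity, then the module $\Omega^p_X$ of K\"ahler forms is torsion-free for $p < \rho$ (see Section 1 of \cite{Greuel}).

\begin{lemma}
\label{period}
Let $W_1, \ldots, W_j \in \m^2$ be quasihomogeneous, where $1 \leq j \leq n$, and suppose that their differentials are independent at each nonzero point of their common zero locus $X$. Let
\[Y = \{W_1 = \cdots = W_{j-1} = 0,\; W_j = 1\},\]
and suppose that the differentials are also independent along $Y$. Then the form $\omega = dx/(dW_1 \wedge \cdots \wedge dW_j)$ has a nonzero integral over some compact cycle in $Y$.
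\begin{proof}
The variety $X$ has dimension $\rho = n - j$, so the $W_i$ form a regular sequence. In particular, $W_j$ does not vanish identically on $\{W_1 = \cdots = W_{j-1} = 0\}$, and by rescaling, $Y$ is nonempty. If $\rho = 0$, then any point of $Y$ is a suitable cycle.

Let $\rho \geq 1$, and suppose that all periods of $\omega$ vanish. Since $Y$ is smooth and affine, the algebraic de Rham theorem \cite{Grothendieck} provides a polynomial $(\rho-1)$-form $\eta$ on $\C^n$ with $d\eta|_Y = \omega$. Give $dx_l$ the weight $w_l$, and choose $\eta$ so that its component $\eta_e$ of highest degree has degree $e$ as small as possible. We have $e > 0$, because $\omega \neq 0$.

For a polynomial $(\rho-1)$-form $\xi$, define a polynomial $J(\xi)$ by
\[J(\xi)\,dx = dW_1 \wedge \cdots \wedge dW_j \wedge d\xi.\]
Then $J(\eta) = 1$ on $Y$, so
\[J(\eta) - 1 \in (W_1, \ldots, W_{j-1}, W_j - 1).\]
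Because the $W_i$ form a regular sequence, the highest-degree part of any element of this ideal lies in $(W_1, \ldots, W_j)$. The polynomial $J(\eta_e)$ is quasihomogeneous, and it vanishes at the origin since $W_1 \in \m^2$. It is therefore either zero or of positive degree, and in the latter case it is the highest-degree part of $J(\eta) - 1$. Either way, $J(\eta_e) \in (W_1, \ldots, W_j)$, which means that $d\eta_e$ restricts to zero on $X \setminus \{0\}$.

Let $\iota$ denote contraction with the Euler vector field, which is tangent to $X$. By Cartan's formula, the form
\[e\,\eta_e - d\iota\eta_e = \iota\, d\eta_e\]
also restricts to zero on $X \setminus \{0\}$. As $\Omega_X^{\rho-1}$ is torsion-free, this form is zero in $\Omega_X^{\rho-1}$. We can thus write
\[\eta_e = \frac{1}{e}\,d\iota\eta_e + \sum_{i=1}^j W_i\,\xi_i + \sum_{i=1}^j dW_i \wedge \zeta_i,\]
with every summand quasihomogeneous of degree $e$. On $Y$, this gives $d\eta_e = d\xi_j$. The form $\eta - \eta_e + \xi_j$ is then a primitive of $\omega$ of degree less than $e$, a contradiction.
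\end{proof}
\end{lemma}

\subsection{Roots for nondegenerate collections}

We return to a nondegenerate semi-quasihomogeneous collection and to the notation of Section \ref{notation}.

\begin{proposition}
\label{simpleroots}
If $V_{k-1} \neq \{0\}$, then $b_I(-\alpha_k) = 0$.
\begin{proof}
Put $j = r_{k-1} + 1$. The variety $V_{k-1}$ has positive dimension $n - r_{k-1}$, so $j \leq n$. By (B1), we may replace $f_j$ by a general linear combination of the generators with $d_i = e_k$. The differentials of $W_1, \ldots, W_j$ are then independent at each of their nonzero common zeros. Indeed, this holds at points of $V_k$ by nondegeneracy, and at points of $V_{k-1} \setminus V_k$ by Bertini's theorem. The differentials are also independent along $Y = V_{k-1} \cap \{W_j = 1\}$, by nondegeneracy and the Euler identity. Lemma \ref{period} therefore gives a compact cycle $\gamma_0$ in $Y$ with $\int_{\gamma_0} \omega \neq 0$.

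We apply Proposition \ref{criterion} with $d = e_k$, $A = \{1, \ldots, j-1\}$, $B = \{j\}$, and
\[\sigma_j = \frac{|w| - d_1 - \cdots - d_{j-1}}{e_k}.\]
Under the map
\[\C^* \times Y \rightarrow V_{k-1} \setminus \{W_j = 0\}, \qquad (\lambda, y) \mapsto \lambda^wy,\]
the function $W_j$ pulls back to $\lambda^{e_k}$. Since $e_k\sigma_j$ is an integer, the map lifts to $\widetilde{V}$ in such a way that $W_j^{\sigma_j}$ pulls back to $\lambda^{e_k\sigma_j}$. The form (\ref{residue}) then pulls back to $\pm e_k \frac{d\lambda}{\lambda} \wedge \omega$, whose integral over $S^1 \times \gamma_0$ is nonzero. As $|A| + \sigma_j = \alpha_k$, the result follows.
\end{proof}
\end{proposition}

\subsection{Double roots}

The two factors of a denominator in Proposition \ref{denominators} give the same pole exactly when $V_k$ satisfies the Calabi-Yau condition
\begin{equation}
\label{CY}
d_1 + \cdots + d_{r_k} = |w|.
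\end{equation}
Indeed, (\ref{CY}) is equivalent to $\alpha_k = r_k$. For $k = \ell$ this says that $\alpha_{\ell} = r$, and for $k < \ell$ it is equivalent to $\alpha_k = \alpha_{k+1}$ by (\ref{recursion}).

\begin{proposition}
\label{doubleroots}
If $V_k \neq \{0\}$ and (\ref{CY}) holds, then $(s + r_k)^2$ divides $b_I(s)$.
\begin{proof}
Put $j = r_k$. For every $k'$, we have
\[\nu_{k'} = |w| + \sum_{i=1}^r \max(e_{k'} - d_i, 0) \geq |w| + \sum_{i=1}^{j} (e_{k'} - d_i) = je_{k'}.\]
Hence $\lct_0(I) \geq j$ by Corollary \ref{threshold}. Write $|f|^2 = \sum |f_i|^2$, and let $\varphi \geq 0$ be a smooth function with small compact support that equals $1$ near the origin. The Lebesgue integral
\[\zeta(s) = \int_{\C^n} |f|^{2s}\varphi\]
then converges for $\operatorname{Re} s > -j$. We will bound the order of its pole at $-j$ from below and from above.

For the lower bound, choose a nonzero point of $V_k$ and a ball $\Omega$ around it, small enough that the sets $\tau^w\Omega$ for $\tau = 2^{-q}$, $q \geq 0$, are pairwise disjoint. The map $(W_1, \ldots, W_j)$ is a submersion at the chosen point, and the polynomials $f_{i,\tau}(y) = \tau^{-d_i}f_i(\tau^wy)$ converge to $W_i$. By the implicit function theorem, there is a constant $c > 0$ such that, for all small $\tau$ and all $0 < \epsilon_i \leq 1$, the set
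\[\{y \in \Omega \; | \; |f_{i,\tau}(y)| \leq \epsilon_i \text{ for } i \leq j\}\]
has Lebesgue measure at least $c\,\epsilon_1^2 \cdots \epsilon_j^2$.

Given a small $\epsilon > 0$, consider those $\tau = 2^{-q}$ for which $\tau^{e_k+1} \leq \epsilon \leq \tau^{e_k}$, and take $\epsilon_i = \epsilon\tau^{-d_i}$. By (\ref{CY}), the image of the above set under $y \mapsto \tau^wy$ has measure at least $c\,\epsilon^{2j}$. On this image, $|f_i| \leq \epsilon$ for $i \leq j$, and $|f_i| = O(\tau^{e_k+1}) = O(\epsilon)$ for $i > j$. The number of admissible values of $\tau$ is at least a positive constant times $\log(1/\epsilon)$. It follows that the set where $\varphi = 1$ and $|f| \leq \epsilon$ has measure at least $c'\epsilon^{2j}\log(1/\epsilon)$, for some $c' > 0$ and all $\epsilon$ below some $\epsilon_0 > 0$. For $-j < s < 0$, we conclude that
\[\zeta(s) \geq -2sc' \int_0^{\epsilon_0} \epsilon^{2s + 2j - 1}\log(1/\epsilon)\, d\epsilon.\]
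Thus, $\zeta(s)$ grows at least as fast as a positive multiple of $(s+j)^{-2}$ when $s$ decreases to $-j$.

For the upper bound, let $F = \sum p_if_i$ and $\psi(x,p) = \varphi(x)e^{-|p|^2}$. A unitary change of the variables $p$ shows that
\[\int_{\C^n \times \C^r} |F|^{2s}\psi = \pi^r\,\Gamma(s+1)\,\zeta(s)\]
for $\operatorname{Re} s > 0$. By (B4), the Bernstein-Sato polynomial of $F$ on $U \times \C^r$ is $(s+1)b_I(s)$, where $U$ is a small affine neighborhood of the origin. We may assume that $U$ contains the support of $\varphi$. Iterating the functional equation of $F$ gives a differential operator $Q(s)$, polynomial in $s$ and $p$, that takes $F^{s+2j+1}$ to $\beta(s)F^s$, where
\[\beta(s) = \prod_{i=0}^{2j} (s+i+1)\,b_I(s+i).\]
For $\operatorname{Re} s \gg 0$, integration by parts yields
\[\pi^r\,\beta(s)\,\Gamma(s+1)\,\zeta(s) = \int_{\C^n \times \C^r} F^{2j+1}|F|^{2s}\; Q(s)^*\psi.\]
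The right-hand side is holomorphic for $\operatorname{Re} s > -j - \frac{1}{2}$.

Now examine the left-hand side at $s = -j$. Exactly one of the factors $s+i+1$ vanishes, and it cancels the simple pole of $\Gamma(s+1)$. The factors $b_I(s+i)$ with $i \geq 1$ do not vanish, by (B3). Therefore, $b_I(s)\zeta(s)$ remains bounded as $s$ decreases to $-j$. In view of the lower bound, $b_I$ vanishes to order at least two at $-j$.
\end{proof}
\end{proposition}

\section{Proof of the conjecture in the two cases}
\label{proofs}

\subsection{Semi-quasihomogeneous collections}

\begin{proof}[Proof of Theorem \ref{main}]
Consider any of the denominators in Proposition \ref{denominators}. Each factor $1 - \LL^{-\nu_k}T^{e_k}$ that occurs has $V_{k-1} \neq \{0\}$, so $-\alpha_k$ is a root of $b_I$ by Proposition \ref{simpleroots}. The factor $1 - \LL^{-r}T$ occurs only if $V_{\ell} \neq \{0\}$, in which case $-r$ is a root by Lemma \ref{isolated}. If the denominator has two factors giving the same root, then (\ref{CY}) holds for some $k$ with $V_k \neq \{0\}$, and the root is $-r_k$. It is a multiple root by Proposition \ref{doubleroots}. This verifies Definition \ref{conjecture}.
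\end{proof}

\subsection{Monomial curves}

\subsubsection{The equations}

We recall the construction of \cite{Teissier}. Let $\beta_0 < \cdots < \beta_r$ be the minimal generators of the semigroup of a singular plane branch. Put $\delta_j = \gcd(\beta_0, \ldots, \beta_j)$, and put $n_j = \delta_{j-1}/\delta_j$ for $j \geq 1$. Then $n_j \geq 2$ and $n_j\beta_j < \beta_{j+1}$, and there are unique nonnegative integers $b_{jl}$ such that
\[n_j\beta_j = \sum_{l < j} b_{jl}\beta_l, \qquad b_{jl} < n_l \;\text{ for } l \geq 1.\]
The monomial curve is the image of $u \mapsto (u^{\beta_0}, \ldots, u^{\beta_r})$ in $\C^{r+1}$. Its ideal $I$ is generated by
\[f_j = x_j^{n_j} - x_0^{b_{j0}} \cdots x_{j-1}^{b_{j,j-1}}, \qquad j = 1, \ldots, r.\]
Similarly, $f_1, \ldots, f_{j-1}$ generate the ideal of the curve in $\C^j$ parameterized by $x_l = u^{\beta_l/\delta_{j-1}}$ for $l < j$.

\subsubsection{The poles}

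For $1 \leq j \leq r$, define
\[a_j = \frac{1}{n_j\beta_j}\Big(\sum_{l=0}^{j} \beta_l - \sum_{l=1}^{j-1} n_l\beta_l\Big), \qquad \lambda_j = j - 1 + a_j + \sum_{l=j+1}^r \frac{1}{n_l}.\]
The formula of Mourtada-Veys-Vos \cite{MVV} for the motivic zeta function shows that
\begin{equation}
\label{curvepoles}
(1 - \LL^{-r}T) \prod_{j=1}^r (1 - \LL^{-\lambda_jN_j}T^{N_j}) \cdot Z_I(T) \in \M[T]
\end{equation}
for certain positive integers $N_j$ with $\lambda_jN_j \in \Z$. (Since the curve is smooth away from the origin, it does not matter here whether one uses the local or the global zeta function.)

We record some inequalities. The condition $n_l\beta_l < \beta_{l+1}$ implies that $a_j > 0$. Since $\beta_1/\delta_1 > n_1 \geq 2$, we have $a_1 = \frac{1}{n_1} + \frac{\delta_1}{\beta_1} < 1$. Moreover,
\[a_{j+1} = \frac{1}{n_{j+1}} - (1 - a_j)\frac{n_j\beta_j}{n_{j+1}\beta_{j+1}},\]
so $a_j < 1$ for all $j$ by induction. It follows that
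\[\lambda_{j+1} - \lambda_j = (1 - a_j)\Big(1 - \frac{n_j\beta_j}{n_{j+1}\beta_{j+1}}\Big) > 0,\]
and hence $\lambda_1 < \cdots < \lambda_r < r$.

\subsubsection{The roots}

Each of the numbers $\lambda_j$ is detected by a different choice of weights.

\begin{proof}[Proof of Theorem \ref{curves}]
The factors in (\ref{curvepoles}) give distinct poles, and $-r$ is a root of $b_I$ by (B2). It remains to show that $b_I(-\lambda_j) = 0$ for each $j$.

Fix $j$, put $d = n_j\beta_j$, and choose the weights
\[w_l = \beta_l \;\text{ for } l \leq j, \qquad w_l = d/n_l \;\text{ for } l > j.\]
(A common rescaling makes them integers and changes nothing below.) The polynomials $f_1, \ldots, f_j$ are quasihomogeneous, of degrees $n_1\beta_1 < \cdots < n_j\beta_j = d$. For $l > j$, the inequalities $(n_i - 1)\beta_i < \beta_{i+1} - \beta_i$ give
\[b_{l0}\beta_0 \geq n_l\beta_l - \sum_{i=1}^{l-1} (n_i - 1)\beta_i > (n_l - 1)\beta_l > d.\]
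The lowest-degree part of $f_l$ is therefore $W_l = x_l^{n_l}$, of degree $d$.

We apply Proposition \ref{criterion} with $A = \{1, \ldots, j-1\}$, $B = \{j, \ldots, r\}$, $\sigma_j = a_j$, and $\sigma_l = 1/n_l$ for $l > j$. Equation (\ref{balance}) holds by the definition of $a_j$, and $|A| + \sum \sigma_l = \lambda_j$. So it is enough to find a nonzero period of $\theta$.

The part of $\{f_1 = \cdots = f_{j-1} = 0\}$ on which no coordinate vanishes is a torus with coordinates $u, x_j, \ldots, x_r$, where $x_l = u^{\beta_l/\delta_{j-1}}$ for $l < j$. On this torus, $f_j = x_j^{n_j} - u^m$, where $m = \beta_j/\delta_j$ is prime to $n_j$. The form $dx_0 \wedge \cdots \wedge dx_{j-1}/(df_1 \wedge \cdots \wedge df_{j-1})$ is quasihomogeneous and nonzero, so it is a nonzero multiple of $u^h\frac{du}{u}$, where
\[h = \frac{1}{\delta_{j-1}}\Big(\sum_{l=0}^{j-1} \beta_l - \sum_{l=1}^{j-1} n_l\beta_l\Big).\]
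Note that $a_j = \frac{h}{m} + \frac{1}{n_j}$. Up to a nonzero locally constant factor,
\[\theta = \frac{u^hx_j}{(x_j^{n_j} - u^m)^{a_j}} \; \frac{du}{u} \wedge \frac{dx_j}{x_j} \wedge \cdots \wedge \frac{dx_r}{x_r}.\]
Since $m$ and $n_j$ are coprime, there is a Laurent monomial $v$ in $u$ and $x_j$ such that $z = u^m/x_j^{n_j}$ and $v$ are coordinates on the $(u,x_j)$-torus. In these coordinates, again up to such a factor,
\[\theta = z^{h/m - 1}(1 - z)^{-a_j}\, dz \wedge \frac{dv}{v} \wedge \frac{dx_{j+1}}{x_{j+1}} \wedge \cdots \wedge \frac{dx_r}{x_r}.\]

Let $\gamma$ be the product of the Pochhammer contour around $z = 0$ and $z = 1$ with the unit circles in the other variables. The function $z^{h/m}(1-z)^{-a_j}$ is single-valued along the Pochhammer contour, so $\gamma$ lifts to a cycle in $\widetilde{V}$. By Pochhammer's formula for the beta function, $\int_{\gamma}\theta$ is a nonzero multiple of
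\[\frac{1}{\Gamma\big(1 - \frac{h}{m}\big)\,\Gamma(a_j)\,\Gamma\big(1 - \frac{1}{n_j}\big)}.\]
We have $\frac{h}{m} < a_j < 1$, $a_j > 0$, and $n_j \geq 2$. All three arguments are thus positive, and the period is nonzero.
\end{proof}

\subsection{The associated hypersurfaces}

The passage from $I$ to $F = \sum p_if_i$ is due to Musta\c{t}\u{a} \cite{Mustata}. We repeat the argument in the local setting.

\begin{proof}[Proof of Corollary \ref{potential}]
Fix an arc $x$ along which $I$ has order $m$. For $u \geq 0$, the arcs $p$ centered at the origin with $\ord F(x,p) \geq m + 1 + u$ form a linear space of codimension $r + u$. Hence
\[Z_{(F)}(T) = \frac{\LL^{-r}(1 - \LL^{-1})\,T}{1 - \LL^{-1}T}\; Z_I(T).\]
On the other hand, $F$ is homogeneous in $p$, so its local Bernstein-Sato polynomial at $(x,p)$ divides the one at $(x,0)$. For small $U$, the Bernstein-Sato polynomial of $F$ at the origin therefore agrees with the one on $U \times \C^r$, which is $(s+1)b_I(s)$ by (B4). The extra factor $s+1$ accounts for the extra factor $1 - \LL^{-1}T$.
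\end{proof}

\section*{Appendix: Proof of Lemma \ref{hensel}}

Choose $M > c$ such that $B$ has level $M$, and set $C = M + c + 1$. Fix $G' = (G_1', \ldots, G_j')$ and $m_1, \ldots, m_j$ as in the statement. We compute the fibers over $B_M$ of the cylinder in question.

Take a point of $B_M$ with residue field $\kappa$, and let $R = \kappa[[t]]$. Represent the point by a vector $y_0$ of polynomials in $t$ of degree less than $M$, and let $J$ be the Jacobian matrix of $G$ at $y_0$. The arcs over this point are $y = y_0 + t^Mz$, with $z$ an arbitrary arc. Since $2M \geq C$, Taylor's formula gives
\begin{equation}
\label{taylor}
G'(y) = G(y_0) + t^MJz + t^CH(z),
\end{equation}
where $H$ is a vector of polynomials with coefficients in $R$.

If $G(y_0) \not\equiv 0 \bmod t^M$, then the fiber is empty. This already proves the last assertion of the lemma. Otherwise, some $j \times j$ minor of $J$ has order at most $c$. Let $J_1$ be a $j \times j$ submatrix whose determinant has the least order $\delta$, and reorder the variables so that it consists of the first $j$ columns. By Cramer's rule, both $J_1^{-1}J$ and $t^cJ_1^{-1}$ have entries in $R$. Equation (\ref{taylor}) becomes
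\begin{equation}
\label{normalized}
t^{-M}J_1^{-1}G'(y) = z_0 + J_1^{-1}Jz + tH'(z),
\end{equation}
where $z_0 = t^{-M}J_1^{-1}G(y_0)$ and $H'$ again has coefficients in $R$.

If $\ord G_i'(y) \geq m_i$ for all $i$, then the left-hand side of (\ref{normalized}) has no pole in $t$. So the fiber is empty unless $z_0 \in R^j$, or equivalently, unless
\begin{equation}
\label{solvable}
G(y_0) \in t^MJ(R^n).
\end{equation}
Suppose that (\ref{solvable}) holds, and let $z'$ denote the right-hand side of (\ref{normalized}). Modulo $t$, the map $z \mapsto (z', z_{j+1}, \ldots, z_n)$ is an invertible affine transformation. It therefore induces an automorphism of each jet space of $\mathbb{A}^n_{\kappa}$. In the new coordinates, the fiber is defined by
\[t^MJ_1z' \in t^{m_1}R \oplus \cdots \oplus t^{m_j}R.\]
Since each $m_i \geq M + c$, this is a linear subspace of codimension $\sum m_i - jM - \delta$.

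For $0 \leq \delta \leq c$, let $B_M^{\delta} \subset B_M$ be the set of points at which (\ref{solvable}) holds and the least order of a $j \times j$ minor of $J$ is $\delta$. These sets are constructible, and they depend neither on $G'$ nor on the $m_i$. A morphism whose fiber over every scheme-theoretic point is an affine space of a fixed dimension is a piecewise trivial fibration \cite{CNS}. The volume of our cylinder is therefore $a\,\LL^{-m_1 - \cdots - m_j}$, with
\[a = \sum_{\delta = 0}^{c} [B_M^{\delta}]\,\LL^{(j-n)M + \delta}.\]
This completes the proof. \qed

\end{document}
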